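\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\E}[2]{\mathbb{E}\left[#1\mid#2\right]}
\DeclareMathOperator*{\UClim}{UC-lim}
\DeclareMathOperator*{\UCsup}{UC-limsup}

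\title[Polynomial finite sums in $\Q$]{Polynomial finite sums in large subsets of the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05D10; Secondary: 11B13, 11B30, 37A15}

\begin{document}

\begin{abstract}
Let $P\in\Q[x]$ have degree $d\ge2$. We study the configurations
\[
\{b_j+P(b_{i_1})+\dots+P(b_{i_v}) : 0\le v\le k,\ i_1<\dots<i_v<j\}
\]
generated by one infinite sequence of rationals. First, we prove a polynomial version of the density finite sums theorem: for every $k$, every set of positive upper Banach density in $\Q$ contains a translate of such a configuration. Second, we show that the untranslated configuration is partition regular if and only if some polynomial of degree at most $d$ maps $\{0,1,\dots,k\}$ onto $\{0,1\}$. For $P(x)=x^2$, this holds when $k=3$ and fails when $k=4$. The case $k=1$ of both results is due to Ackelsberg.

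The proofs use equidistribution on adelic nilmanifolds to condition the distribution of arithmetic progressions on an event of measure zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite sums}

Hindman's theorem \cite{hindman} provides, in any finite coloring of $\N$, an infinite set whose finite sums all have one color. Its density counterpart was found by Kra, Moreira, Richter, and Robertson \cite{kmrr}: for each $k$, a set of positive upper Banach density has a translate containing all sums of at most $k$ distinct elements of some infinite set. Hern\'andez \cite{hernandez} studied more general linear patterns, and Ackelsberg, Jamneshan, and Shalom \cite{ajs} determined the countable abelian groups in which the density finite sums theorem holds. In the linear theory, then, the number of summands must be bounded for density statements, while colorings impose no restriction on it.

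\subsection{Polynomial sumsets}

The survey \cite{survey} asked for polynomial versions of these results, beginning with the pattern $\{b_i,\ b_j+b_i^2:i<j\}$. In the integers this pattern is neither density regular \cite{counterexample} nor partition regular \cite{witness}; see also \cite{lisu}. Ackelsberg \cite{ackelsberg} discovered that both properties hold in $\Q$, for any polynomial of degree at least $2$ in place of the square.

His results allow one polynomial summand. Given $P\in\Q[x]$ and a sequence $B=(b_n)_{n\in\N}$ of distinct rationals, put
\[
\FS_k^P(B)=\Big\{b_j+\sum_{i\in I}P(b_i) : j\in\N,\ I\subseteq\{1,\dots,j-1\},\ |I|\le k\Big\}.
\]
The set $I$ may be empty, so $B\subseteq\FS_k^P(B)$. For $P(x)=x$ these are the sums of at most $k+1$ distinct terms of $B$, and for $k=1$ this is Ackelsberg's pattern. We settle the density problem and the coloring problem for all $k$ and all nonlinear $P$.

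\subsection{New results}

The upper Banach density $d^*(A)$ of $A\subseteq\Q$ is the supremum of the upper densities of $A$ along additive F{\o}lner sequences.

\begin{theorem}\label{thm: density}
Let $P\in\Q[x]$ with $\deg P\ge2$, let $k\in\N$, and let $A\subseteq\Q$ with $d^*(A)>0$. For all but finitely many $t\in\Q$, there is an infinite sequence $B$ of distinct rationals with $\FS^P_k(B)\subseteq A-t$.
\end{theorem}

For colorings we ask for no translation. If $P(0)=0$ and $B$ is only required to be a long finite sequence, then every $k$ is allowed, by the polynomial Deuber theorem of Bergelson, Johnson, and Moreira \cite{bjm}. For infinite sequences there is a threshold.

\begin{theorem}\label{thm: coloring}
Let $P\in\Q[x]$ have degree $d\ge2$, and let $k\in\N$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every finite coloring of $\Q$, there is an infinite sequence $B$ of distinct rationals such that $\FS^P_k(B)$ is monochromatic.
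\item Some polynomial of degree at most $d$ maps $\{0,1,\dots,k\}$ onto $\{0,1\}$.
\end{enumerate}
\end{theorem}

Condition (ii) is the subject of a problem of von zur Gathen and Roche \cite{vzgr} on the degree of symmetric Boolean functions; see \cite{sw} for recent progress. Let $k(d)$ be the largest $k$ for which (i) holds. The next statement combines Theorem \ref{thm: coloring} with observations from \cite{vzgr}.

\begin{corollary}
We have $d\le k(d)\le p-2$, where $p$ is the least prime with $p\ge d+2$. If $d$ is even, then $k(d)\ge d+1$. In particular, $k(2)=k(3)=3$, $k(4)=k(5)=5$, and $k(d)=d+O(d^{0.525})$.
\end{corollary}

\begin{proof}
The lower bounds come from $(x-1)\cdots(x-d)/d!$. If a polynomial $\epsilon$ of degree at most $p-2$ maps $\{0,\dots,p-1\}$ into $\{0,1\}$, then
$0=\sum_v(-1)^v\binom{p-1}{v}\epsilon(v)\equiv\sum_v\epsilon(v)\pmod p$, so $\epsilon$ is constant. The last estimate is the bound on prime gaps in \cite{bhp}.
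\end{proof}

The conjecture of von zur Gathen and Roche that the degree gap is bounded thus becomes the Ramsey-theoretic assertion that $k(d)-d$ is bounded.

\subsection{Overview of the paper}

Let $\theta$ be a frequency. Along a suitable subsequence of $B$, the phases $\theta z$ of the sums $z$ with $v$ polynomial summands approach an arithmetic progression in $v$, whose common difference is the limit of $\theta P(b_j)$. We therefore consider progressions $(b,b+m,\dots,b+km)$ conditioned on the null event that $m$ and $P(b)$ agree in the Bohr compactification of $\Q$. The phases $\theta P(z)$ approach a polynomial in $v$ of degree at most $d$, and this is the source of condition (ii).

We follow the method of progressive measures from \cite{kmrr}, adapted to polynomials in \cite{ackelsberg}. When $k=1$, the conditioning involves only Abramov factors, and polynomial averages can be taken with respect to an invariant measure. For larger $k$, nilsystems of higher step enter, and the averages must be controlled with respect to a singular measure that is not invariant under the shift.

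Section \ref{sec: framework} sets up the dynamical framework. The conditioned measure is constructed in Section \ref{sec: measure}, and its characteristic factor is found in Section \ref{sec: characteristic}. Theorem \ref{thm: density} is proved in Section \ref{sec: density}, and the two directions of Theorem \ref{thm: coloring} in Sections \ref{sec: sufficiency} and \ref{sec: necessity}. The proofs of two technical results on nilsequences are postponed to Section \ref{sec: nil}. Throughout, $P$, $d\ge2$, and $k$ are fixed.

\section{Dynamical framework}\label{sec: framework}

\subsection{Means and seminorms}

We identify invariant means on $\Q^l$ with invariant Radon probability measures on $\beta(\Q^l)$. The largest value of an invariant mean on a bounded real function is denoted by $\UCsup$. If all invariant means agree on a function, or equivalently its averages along all F{\o}lner sequences converge, we write $\UClim$.

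Fix an extreme invariant mean $\M$ on $\Q$. The corresponding system $(\beta\Q,\mu,T)$, with $T^qf(b)=f(b+q)$, is ergodic. Any countable family of functions lives on a metrizable factor, so the usual results of ergodic theory apply.

Let $\A$ be the ring of adeles. Let $e$ be the character of $\A/\Q$ that is trivial on $\hat\Z$ and equals $e^{2\pi ix}$ on $\R$. The characters of $\Q$ are $q\mapsto e(\theta q)$ with $\theta\in\A/\Q$. We use Weyl's theorem in the form
\begin{equation}\label{eq: Weyl}
\UClim_{n\in\Q^l}e(R(n))=0\quad\text{for every nonconstant polynomial }R:\Q^l\to\A/\Q.
\end{equation}
See \cite[Theorem 5.2]{bm}; the same differencing argument works for all $l$. Let $K\supseteq\Q$ be the Bohr compactification of the discrete group $\Q$. By \eqref{eq: Weyl}, rational polynomials $R_1,\dots,R_j$ that are linearly independent modulo constants are jointly well-distributed in $K^j$.

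Write $\Delta_hf=\bar f\cdot T^hf$. The Host--Kra seminorms are given by
\[
\|f\|_{U^t}^{2^t}=\UClim_{h\in\Q^t}\int\Delta_{h_1}\cdots\Delta_{h_t}f\,d\mu;
\]
see \cite{hk}, \cite[Appendix A]{btz}, and \cite{zk} for the joint limit. They increase with $t$ and are $L^1$-continuous on bounded sets. They are not increased by conditional expectation onto a factor, and $\|\cdot\|_{U^t}$ is unchanged by polynomial phases of degree less than $t$.

Call $f$ \emph{uniform} if all of its seminorms vanish. Call a bounded sequence $(f_n)_{n\in\Q}$ \emph{null} if $\M_n\|f_n\|_{U^t}=0$ for every $t$. The function $h\mapsto\|\Delta_hf\|_{U^t}^{2^t}$ is positive definite with mean $\|f\|_{U^{t+1}}^{2^{t+1}}$. Hence Bochner's theorem and \eqref{eq: Weyl} show that
\begin{equation}\label{eq: null}
(\Delta_{R(n)}f)_n\text{ is null if $f$ is uniform and $R\in\Q[x]$ is nonconstant.}
\end{equation}

For a bounded sequence $(u_n)$ in a semi-inner product space and $\|w\|\le1$, van der Corput's inequality reads
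\begin{equation}\label{eq: vdC}
|\M_n\langle u_n,w\rangle|^2\le\UCsup_h|\M_n\langle u_{n+h},u_n\rangle|.
\end{equation}
Inserting unimodular factors, we may move the absolute values inside $\M_n$ on both sides.

\subsection{Adelic nilsequences}

From now on, $G$ and $H$ denote unipotent algebraic groups over $\Q$, with Lie algebras $\fg$ and $\fh$. Subgroups and homomorphisms are defined over $\Q$, and a \emph{character} of $G$ is a homomorphism to the additive group. Every proper subgroup lies in the kernel of a nonzero character.

The space $[G]=G(\A)/G(\Q)$ is compact and carries a Haar probability measure. A surjection $H\to G$ with kernel $H'$ induces a measure-preserving map $[H]\to[G]$ whose fibers are the translates $y[H']$. Integrating a continuous function over these fibers gives a continuous version of its conditional expectation.

A \emph{filtration of degree $r$} is a chain $\fg=\fg_0=\fg_1\supseteq\dots\supseteq\fg_{r+1}=0$ with $[\fg_i,\fg_j]\subseteq\fg_{i+j}$. A map $g:\Q^l\to G(\A)$ is \emph{polynomial} if $\log g$ is a polynomial. It is \emph{adapted} if the coefficients of degree $j$ lie in $\fg_j(\A)$. Adapted maps form a group, and every polynomial map is adapted to some filtration. A \emph{nilsequence of degree at most $r$} is a function $F\circ g$, where $F\in C([G])$ and $g$ is adapted to a filtration of degree $r$.

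Let $\mN_r$ be the factor of $(\beta\Q,\mu,T)$ generated by the nilsequences of degree at most $r$, and let $\mN=\bigvee_r\mN_r$. A $1$-bounded $\mN_r$-measurable function is an $L^2$-limit of $1$-bounded nilsequences of degree at most $r$. The next two theorems are proved in Section \ref{sec: nil}.

\begin{theorem}\label{thm: equidistribution}
Let $g:\Q^l\to G(\A)$ be adapted.
\begin{enumerate}[(1)]
\item The map $g$ is well-distributed in $[G]$ if and only if $\eta\circ g:\Q^l\to\A/\Q$ is nonconstant for every nonzero character $\eta$.
\item There are a subgroup $H$ and an adapted map $h:\Q^l\to H(\A)$, well-distributed in $[H]$, such that $h(0)=1$ and $g(n)=g(0)h(n)$ in $[G]$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm: inverse}
\begin{enumerate}[(1)]
\item For $f\in L^\infty(\mu)$, we have $\|f-\E{f}{\mN_r}\|_{U^{r+1}}=0$. In particular, $f-\E{f}{\mN}$ is uniform.
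\item Given $G$ with a filtration of degree $r$, $F\in C([G])$, and $\eps>0$, there is $\delta>0$ such that $|\int f\cdot(F\circ g)\,d\mu|\le\eps$ whenever $g$ is adapted, $|f|\le1$, and $\|f\|_{U^{r+1}}\le\delta$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm: equidistribution}, every nilsequence has a uniform Ces\`aro limit, so iterated means of a nilsequence may be taken in any order. Finitely many nilsequences of degree at most $r$ can be written as $F_i\circ g$ with a single well-distributed $g$, adapted to a filtration of degree $r$, such that $g(0)=1$. Criterion (1) then gives, for every nilsequence $\psi$ on $\Q$,
\begin{equation}\label{eq: substitution}
\UClim_n\psi(P(n))=\UClim_u\psi(u).
\end{equation}

Given a filtered group $G$, let $\mathsf P$ be the group with Lie algebra $\bigoplus_j\fg_jx^j$, and let $\Omega=[\mathsf P]$. Translation of the variable $x$ defines an action $T$ of $\Q$ on $\Omega$ whose orbits are polynomial maps. Every nilsequence on $\Q$ has the form $q\mapsto F(T^q\omega)$ for some such $\Omega$, some $\omega\in\Omega$, and some $F\in C(\Omega)$.

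\begin{lemma}\label{lem: fibers}
Let $h:\Q^l\to H(\A)$ be polynomial and well-distributed in $[H]$, and let $R_1,\dots,R_j$ be rational polynomials that are linearly independent modulo constants. Let $E$ be the space of characters $\eta$ such that $\eta\circ h=\theta_0+\sum_i\theta_iR_i$ for some $\theta_i\in\A/\Q$, and put $H_0=\bigcap_{\eta\in E}\ker\eta$.

For $F\in C([H])$ and any invariant mean, the conditional expectation of $F\circ h$ given $(R_1,\dots,R_j)\in K^j$ is continuous on $K^j$. Its value at $0$ is the integral of $F$ over a translate $y[H_0]\subseteq[H]$ that does not depend on $F$.
\end{lemma}

\begin{proof}
Let $\bar F$ be the integral of $F$ over the fibers of $[H]\to[H/H_0]$. By the definition of $E$, the image of $h(n)$ in the compact abelian group $[H/H_0]$ is a continuous function of $(R_i(n))_i\in K^j$. It remains to see that $(F-\bar F)\circ h$ is orthogonal to each $e(\sum\theta_iR_i)$. This is clear if $\sum\theta_iR_i$ arises, up to a constant, from some $\eta\in E$. Otherwise $(h,\sum\theta_iR_i)$ is well-distributed in $[H]\times\A/\Q$ by Theorem \ref{thm: equidistribution}(1).
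\end{proof}

\section{A measure on arithmetic progressions}\label{sec: measure}

Let $\lambda$ be the invariant mean $F\mapsto\M_m\M_bF(b,m)$ on $\Q^2$, and put $S^uF(b,m)=F(b+u,m)$. For $f_0,\dots,f_k\in L^\infty(\mu)$, define the \emph{tensor}
\[
f_0\otimes\dots\otimes f_k=\prod_{v=0}^kf_v(b+vm)\in L^\infty(\lambda).
\]
Let $\mA\subseteq L^\infty(\lambda)$ be the closed algebra spanned by the tensors. It contains $e(\theta m)=e(-\theta b)e(\theta(b+m))$. Repeated use of \eqref{eq: vdC} gives the standard estimate
\begin{equation}\label{eq: GvN}
\Big|\int f_0\otimes\dots\otimes f_k\,d\lambda\Big|\le\min_v\|f_v\|_{U^{k+1}}\qquad(|f_v|\le1).
\end{equation}
We will condition on the Haar distributed variable
\[
\kappa=m-P(b)\in K.
\]

\begin{lemma}\label{lem: kappa}
Let $r=\max\{k,d\}$.
\begin{enumerate}[(1)]
\item For each $v$, the variable $\kappa$ is independent of $b+vm\in\beta\Q$.
\item The function $\E{f_0\otimes\dots\otimes f_k}{\kappa}$ is unchanged when any $f_v$ is replaced by $\E{f_v}{\mN_r}$.
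\item For $F\in\mA$, the function $\E{F}{\kappa}$ is continuous on $K$. Moreover, $\E{S^uF}{\kappa}\to\int F\,d\lambda$ uniformly as $u$ leaves the finite subsets of $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\theta\ne0$,
\[
\int f(b+vm)e(\theta\kappa)\,d\lambda=\M_m\,e(\theta m)\,\M_b\,f(b)e(-\theta P(b-vm)).
\]
This is zero when $v=0$. When $v\ne0$, the functions $e(\theta P(\cdot-vm))$, $m\in\Q$, are orthonormal because $d\ge2$. The inner mean then tends to zero by Bessel's inequality.

(2) Multiplying a tensor by $e(\theta\kappa)$ multiplies $f_0$ and $f_1$ by phases of degree at most $r$. Apply \eqref{eq: GvN} and Theorem \ref{thm: inverse}(1).

(3) By (1) and (2), we may assume that $F$ is a tensor of nilsequences. The $\sigma$-algebra generated by $(m,b,b^2,\dots,b^d)\in K^{d+1}$ is $S$-invariant, and $\kappa$ is measurable with respect to it. By Lemma \ref{lem: fibers} and uniform approximation, we may therefore take $F=e(\theta m+R(b))$ with $\deg R\le d$. Now $\E{S^uF}{\kappa}$ is a multiple of a character, and it vanishes unless $R(b+u)+\theta P(b)$ is constant. If $F$ is nonconstant, this happens for at most one $u$.
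\end{proof}

For $\theta\in\A/\Q$, let $F_\theta$ be the projection of $F\in L^2(\lambda)$ onto the functions satisfying $S^u\Phi=e(\theta u)\Phi$. Let $\mZ$ be the $\sigma$-algebra generated by the eigenfunctions of $S$ that belong to $\mA$.

A tensor of nilsequences is a continuous function on
\begin{equation}\label{eq: Y}
Y=\overline{\{y(b,m):b,m\in\Q\}}\subseteq\Omega^{k+1},\qquad y(b,m)=(T^{b+vm}\omega)_{v=0}^k,
\end{equation}
for suitable $\Omega$ and $\omega$. The map $S$ acts diagonally on $Y$, and $C(Y)\subseteq\mA$ by the Stone--Weierstrass theorem.

\begin{lemma}\label{lem: Kronecker}
The $\sigma$-algebra $\mZ$ is independent of $\kappa$, and $\E{F}{\mZ}=\sum_\theta F_\theta$ for $F\in\mA$. This projection vanishes for a tensor with a uniform factor. Finally,
\begin{equation}\label{eq: shift}
(1\otimes f_1\otimes\dots\otimes f_k)_\theta=e(\theta m)\,(f_1\otimes\dots\otimes f_k\otimes1)_\theta.
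\end{equation}
\end{lemma}

\begin{proof}
For $\theta\ne0$, the translates $S^ue(\theta\kappa)$ are orthonormal, so $e(\theta\kappa)$ is orthogonal to every eigenfunction. This proves independence.

If a tensor $F$ has a uniform factor, then $\M_u|\langle S^uF,F\rangle|=0$ by \eqref{eq: GvN} and \eqref{eq: null}, so every $F_\theta$ vanishes. By Theorem \ref{thm: inverse}(1) and approximation in $L^2$, it now suffices to treat tensors of nilsequences.

Let $F\in C(Y)$. The sequence $(y(b,m),y(b+u,m),\theta u)$ is well-distributed in a translate of some $[H]$, which maps onto $Y$ by the first coordinate. Integrating $(y,y',s)\mapsto F(y')e(-s)$ over the fibers gives a function in $C(Y)$. It has the same inner products with $C(Y)$ as $F_\theta$, so it equals $F_\theta$. Thus $F_\theta\in\mA$, which proves the formula for $\E{F}{\mZ}$.

Let $F'=f_1\otimes\dots\otimes f_k\otimes1$ and $\Phi(b,m)=F'(b+m,m)-e(\theta m)F'(b,m)$. Then $\|\Phi_\theta\|_2^2$ is the mean of the nilsequence $e(-\theta u)\Phi(b+u,m)\overline{\Phi(b,m)}$. Averaging first in $u$ gives zero, which proves \eqref{eq: shift}.
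\end{proof}

Consider the algebra spanned by the products $F\Xi$ with $F\in\mA$ and $\Xi\in L^\infty(\mZ)$. Since $\mZ$ is independent of $\kappa$, approximating $\Xi$ in $L^2$ by sums of eigenfunctions from $\mA$ shows that $\E{F\Xi}{\kappa}$ is continuous. We may therefore define a positive linear functional on this algebra by
\[
\sigma(\Phi)=\E{\Phi}{\kappa}(0).
\]
It depends only on the class of $\Phi$ in $L^\infty(\lambda)$. By independence, for $|\Phi|\le1$,
\begin{equation}\label{eq: marginals}
|\sigma(\Phi\cdot f(b+vm))|\le\|f\|_{L^1(\mu)},\qquad|\sigma(\Phi\cdot\Xi)|\le\|\Xi\|_{L^1(\lambda)}.
\end{equation}

\section{Characteristic factors for polynomial averages}\label{sec: characteristic}

Although $\sigma$ is not $S$-invariant, its polynomial correlations are controlled by $\mZ$.

\begin{theorem}\label{thm: characteristic}
For $F,F'\in\mA$,
\[
\M_n\big|\sigma\big(F\cdot S^{P(n)}(F'-\E{F'}{\mZ})\big)\big|=0.
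\]
\end{theorem}

\subsection{An estimate for nilpotent correlations}

The following lemma is an instance of PET induction \cite{pet,leibman}; compare the anti-uniformity estimates in \cite{frantzikinakis}.

\begin{lemma}\label{lem: PET}
For all $r,L\in\N$ there is $t\in\N$ with the following property. Let $H$ have nilpotency class at most $r$, let $h_1,\dots,h_L:\Q\to H(\A)$ satisfy $\deg\log h_i\le r$, and let $F_i\in C([H])$ and $f:\Q\to\mathbb C$ be $1$-bounded. Then
\[
\Big|\M_q\,f(q)\int_{[H]}\prod_iF_i(h_i(q)y)\,dy\Big|\le\|f\|_{U^t}.
\]
\end{lemma}

\begin{proof}
Let $\fh^{(j)}$ be the lower central series. All maps below are adapted to the filtration $\fh_i=\fh^{(\lceil i/r\rceil)}$, so they have degree at most $r^2$. Absorbing constants into the $F_i$, assume that $h_i(0)=1$.

For $h_i\ne1$, let $j$ be maximal with $\log h_i\in\fh^{(j)}(\A)[x]$. Let $n$ and $c$ be the degree and the leading coefficient of $\log h_i$ modulo $\fh^{(j+1)}$. Call $(-j,n)$ the weight of $h_i$, and order weights lexicographically. For each weight, count the distinct values of $c$ that occur.

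If all $h_i=1$, then $t=1$ works. Otherwise choose $h_*\neq1$ of least weight. Apply \eqref{eq: vdC} to remove the factors with $h_i=1$, and substitute $h_*(q)^{-1}y$ for $y$. The square of the left side is then bounded by the $\UCsup$ over $a$ of expressions of the same form, with $\Delta_af$ in place of $f$ and with the maps
\[
h_i(q)h_*(q)^{-1},\qquad h_i(a)^{-1}h_i(q+a)h_*(q)^{-1}\qquad(h_i\ne1).
\]
The family at most doubles in size. The counts at weights above that of $h_*$ are unchanged, and the count at that weight drops by one. By K\"onig's lemma, the number of such steps is bounded in terms of $r$ and $L$. The lemma follows by induction, since $\UCsup_a\|\Delta_af\|_{U^t}\le\|f\|_{U^{t+1}}^2$.
\end{proof}

\subsection{Conditioning on the initial term}

For $1$-bounded $f_1,\dots,f_k$, define $\Lambda=\Lambda(f_1,\dots,f_k)\in L^\infty(\mu)$ by
\[
\int f_0\Lambda\,d\mu=\sigma(f_0\otimes f_1\otimes\dots\otimes f_k).
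\]
By \eqref{eq: marginals}, $|\Lambda|\le1$ and $\|\Lambda\|_1\le\min_v\|f_v\|_1$. Let $\nu$ run through a net of nonnegative trigonometric polynomials on $K$, of integral $1$, that converges weakly to the point mass at $0$. Then, with the mean and the limit taken weakly in $L^2(\mu)$,
\begin{equation}\label{eq: Lambda}
\Lambda(b)=\lim_\nu\M_m\,\nu(m-P(b))\prod_{v=1}^kf_v(b+vm).
\end{equation}

\begin{lemma}\label{lem: translates}
There is a finite set $D\subseteq\Q$ such that for every $L\ge2$ there is $t\in\N$ with the following property. If $s_i-s_j\notin D$ for $i\ne j$ and $|f_{j,v}|\le1$, then
\[
\Big|\int\prod_{j=1}^LT^{s_j}\Lambda(f_{j,1},\dots,f_{j,k})\,d\mu\Big|\le\min_{j,v}\|f_{j,v}\|_{U^t}.
\]
\end{lemma}

\begin{proof}
Let $c_d$ be the leading coefficient of $P$, and put $D=\{(1/v'-1/v)/(2c_d):1\le v,v'\le k\}$. By Lemma \ref{lem: kappa}(2) and approximation, we may assume that $f_{j,v}=F_{j,v}\circ g$, where $g$ is well-distributed in $[G]$ and adapted to a filtration of degree $r=\max\{k,d\}$.

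Apply Theorem \ref{thm: equidistribution}(2) to the map
\[
(b,m_1,\dots,m_L)\mapsto(g(b+s_j+vm_j))_{j,v}\in G(\A)^{Lk},
\]
and then Lemma \ref{lem: fibers} with $R_j=m_j-P(b+s_j)$. Taking the limits \eqref{eq: Lambda} one at a time, we find that the integral in the statement equals
\[
J=\int_{[H_0]}\prod_iF_i(y_i\pi_i(z))\,dz.
\]
Here $i$ ranges over the pairs $(j,v)$, the maps $\pi_i$ are the coordinate projections of $H_0\le G^{Lk}$, and $y_i\in G(\A)$.

\medskip
\noindent\textbf{Claim.} For $i\ne i'$, the map $(\pi_i,\pi_{i'}):H_0\to G\times G$ is onto.

\begin{proof}[Proof of Claim]
Write $i=(j,v)$ and $i'=(j',v')$. Suppose that $\eta\circ\pi_i+\eta'\circ\pi_{i'}$ vanishes on $H_0$ for characters $\eta,\eta'$ of $G$. With $Q=\eta\circ g$ and $Q'=\eta'\circ g$, the definition of $H_0$ gives an identity
\[
Q(b+s_j+vm_j)+Q'(b+s_{j'}+v'm_{j'})=\theta_0+\sum_l\theta_l(m_l-P(b+s_l))
\]
in $\A/\Q$. Clearly $\theta_l=0$ for $l\notin\{0,j,j'\}$.

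If $j=j'$, the terms of degree $d$ give a linear relation among $(b+vm_j)^d$, $(b+v'm_j)^d$, and $b^d$. These are linearly independent since $d\ge2$. Hence $\theta_j=0$, and $Q,Q'$ are constant.

If $j\ne j'$, then $Q$ and $Q'$ are affine with slopes $\theta_j/v$ and $\theta_{j'}/v'$. The coefficient of $b^d$ gives $\theta_{j'}=-\theta_j$. Therefore
\[
\theta_j\big((1/v-1/v')b+P(b+s_j)-P(b+s_{j'})\big)
\]
is constant. Since $s_j-s_{j'}\notin D$, we have $\theta_j=0$, and again $Q,Q'$ are constant.

In both cases $\eta=\eta'=0$, because $g$ is well-distributed.
\end{proof}

Fix an index, which we call $1$. Translating $z$, we may assume $y_1=1$. Let $H_1=\ker\pi_1$. Using a linear section of Lie algebras, lift $g$ through $\pi_1$ to a map $\tilde g:\Q\to H_0(\A)$. By the claim, $\pi_i(H_1)=G$ for $i\ne1$, so we can likewise lift $\pi_i\circ\tilde g$ through $\pi_i$ to a map $h_i:\Q\to H_1(\A)$. The logarithms of these maps have degree at most $r$. Integrating over the fibers of $\pi_1$ and using the well-distribution of $g$, we obtain
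\[
J=\M_q\,F_1(g(q))\int_{[H_1]}\prod_{i\ne1}F_i\big(y_i\pi_i(h_i(q)z)\big)\,dz.
\]
Lemma \ref{lem: PET} completes the proof.
\end{proof}

Call a sequence \emph{admissible} if it has the form
\[
\Psi_n=\prod_{j=1}^LT^{R_j(n)}\Lambda(f_{j,1,n},\dots,f_{j,k,n}),
\]
where the $R_j\in\Q[x]$ have degree $d$ and pairwise nonconstant differences, the $f_{j,v,n}$ are $1$-bounded, and at least one of the sequences $(f_{j,v,n})_n$ is null.

\begin{lemma}\label{lem: admissible}
If $(\Psi_n)$ is admissible, $f,f'\in L^\infty(\mu)$, and $\deg R<d$, then
\[
\M_n\Big|\int f\cdot T^{R(n)}f'\cdot\Psi_n\,d\mu\Big|=0.
\]
\end{lemma}

\begin{proof}
Since $d\ge2$, the polynomial $R_j(n+h)-R_{j'}(n)$ is constant in $n$ for at most one $h$. Hence $T^{-R(n)}(\Psi_{n+h}\overline{\Psi_n})$ is admissible for all but finitely many $h$.

If $R$ is constant, apply \eqref{eq: vdC} with $u_n=\Psi_n$. For all but finitely many $h$, Lemma \ref{lem: translates} applies to $\int\Psi_{n+h}\overline{\Psi_n}\,d\mu$ for all but finitely many $n$, and shows that its absolute value has mean zero.

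In general, take $u_n=T^{R(n)}f'\cdot\Psi_n$. Then
\[
\langle u_{n+h},u_n\rangle=\int\overline{f'}\cdot T^{R(n+h)-R(n)}f'\cdot T^{-R(n)}(\Psi_{n+h}\overline{\Psi_n})\,d\mu,
\]
and we conclude by induction on $\deg R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: characteristic}}

Assume $|F|\le1$. We show that
\begin{equation}\label{eq: bound}
\M_n|\sigma(F\cdot S^{P(n)}F')|\le\|\E{F'}{\mZ}\|_2\qquad(F'\in\mA).
\end{equation}
The theorem follows by subtracting from $F'$ finite sums of eigenfunctions in $\mA$ that approximate $\E{F'}{\mZ}$, and using \eqref{eq: marginals}.

We first prove that the left side of \eqref{eq: bound} vanishes for a tensor $F'=f_0\otimes\dots\otimes f_k$ of $1$-bounded functions in two cases:
\begin{enumerate}[(a)]
\item $f_v$ is uniform for some $v\ge1$;
\item $f_0$ is uniform and $f_1,\dots,f_k$ are nilsequences.
\end{enumerate}
Fix $h\ne0$, and put $R(n)=P(n+h)-P(n)$, $f_{v,n}=T^{P(n)}\Delta_{R(n)}f_v$, and $\Lambda_n=\Lambda(f_{1,n},\dots,f_{k,n})$. By \eqref{eq: vdC} for the inner product defined by $\sigma$, it suffices to show that
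\[
\int f_{0,n}\Lambda_n\,d\mu=\int\overline{f_0}\cdot T^{R(n)}f_0\cdot T^{-P(n)}\Lambda_n\,d\mu
\]
has absolute value of mean zero. In case (a), this follows from \eqref{eq: null} and Lemma \ref{lem: admissible}.

In case (b), we may substitute $P(b)+m$ for $m$ in \eqref{eq: Lambda}. Indeed, let $w$ and $w'$ be the weak means over $m$ of a nilsequence $\Psi(b,m)$ and of $\Psi(b,P(b)+m)$. Changing the order of means shows that $\|w\|^2$, $\|w'\|^2$, and $\langle w,w'\rangle$ all equal $\M_b|\M_m\Psi(b,m)|^2$, so $w=w'$. Thus $\Lambda_n$ lies in the weakly closed convex hull of the functions
\[
b\mapsto\prod_{v=1}^kf_{v,n}(b+vP(b)+vm)\qquad(m\in\Q).
\]
These are nilsequences given by one filtered group and one continuous function, independently of $n$ and $m$. Since $(f_{0,n})$ is null, Theorem \ref{thm: inverse}(2) settles case (b).

Both sides of \eqref{eq: bound} are seminorms in $F'$. They vanish on tensors of types (a) and (b), and they are small on bounded tensors with a factor that is small in $L^2$. Using Theorem \ref{thm: inverse}(1), first for $f_1,\dots,f_k$ and then for $f_0$, we may therefore assume that $F'\in C(Y)$, with $Y$ as in \eqref{eq: Y}.

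Put $c(u)=\sigma(F\cdot S^uF')$. This is the integral of the nilsequences $u\mapsto F'(S^uy)$ against a complex measure on $Y$. Every monomial in $c$ and $\bar c$ is also an integral of uniformly bounded nilsequences. By \eqref{eq: substitution}, dominated convergence along F{\o}lner sequences, and polynomial approximation of the absolute value,
\[
\M_n|c(P(n))|=\M_u|c(u)|.
\]
Finally, \eqref{eq: vdC}, Lemma \ref{lem: kappa}(3), and Wiener's lemma give
\[
(\M_u|c(u)|)^2\le\UCsup_h\M_u\big|\sigma\big(S^u(\overline{F'}S^hF')\big)\big|=\UCsup_h|\langle S^hF',F'\rangle|\le\sum_\theta\|F'_\theta\|_2^2.
\]
This proves \eqref{eq: bound}.\qed

\section{Proof of Theorem \ref{thm: density}}\label{sec: density}

The next result says that $\sigma$ is progressive.

\begin{theorem}\label{thm: progressive}
Let $U_0,\dots,U_k\subseteq\Q$ satisfy $\sigma(\ind_{U_0}\otimes\dots\otimes\ind_{U_k})>0$. Then there is an infinite sequence $(b_j)$ of distinct rationals such that $b_j+\sum_{i\in I}P(b_i)\in U_{|I|}$ whenever $I\subseteq\{1,\dots,j-1\}$ and $|I|\le k$.
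\end{theorem}

\begin{proof}
Put
\[
F=\ind_{U_0}\otimes\dots\otimes\ind_{U_k},\quad F'=\ind_{U_1}\otimes\dots\otimes\ind_{U_k}\otimes1,\quad F''=1\otimes\ind_{U_1}\otimes\dots\otimes\ind_{U_k}.
\]
It is enough to prove that
\begin{equation}\label{eq: progressive}
\M_n\,\ind_{U_0}(n)\,\sigma(F\cdot S^{P(n)}F')>0.
\end{equation}
Indeed, there are then infinitely many $b_1\in U_0$ for which the sets $U_v\cap(U_{v+1}-P(b_1))$, with $U_{k+1}=\Q$, again satisfy the hypothesis. Iterating gives distinct $b_1,b_2,\dots$. After step $j$, the set with index $v$ is contained in $U_{v+|I|}-\sum_{i\in I}P(b_i)$ for every $I\subseteq\{1,\dots,j\}$ with $v+|I|\le k$, and $b_{j+1}$ is chosen in the set with index $0$.

On $L^2(\mZ)$, the action $S$ extends to a strongly continuous action of $K$, which preserves the inequalities $0\le\Xi\le1$. Let $\Xi'=\E{F'}{\mZ}$ and $\Xi''=\E{F''}{\mZ}$. Let $\varphi:K\to[0,1]$ be the conditional expectation of $\ind_{U_0}(n)$ given $P(n)\in K$. By Theorem \ref{thm: characteristic}, the mean in \eqref{eq: progressive} equals
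\[
\int_K\varphi(t)\,\sigma(F\cdot S^t\Xi')\,dt=\int_K\sigma\big(F\cdot\varphi(m+t)\cdot S^t\Xi''\big)\,dt.
\]
To verify this identity, expand $\varphi$ in characters and $\Xi'$ in eigenfunctions, and use \eqref{eq: shift} and \eqref{eq: marginals}. The last integrand is nonnegative, and it is continuous in $t$ by \eqref{eq: marginals}. We show that it is positive at $t=0$.

We have $\sigma(F\chi(m))=\sigma(F\chi(P(b)))$ for every character $\chi$ of $K$, since $\sigma$ conditions on $\kappa=0$. By \eqref{eq: marginals}, the same holds for all $\chi\in L^\infty(K)$. As $\varphi(P(b))>0$ for almost every $b\in U_0$, it follows that $\sigma(F\ind_{\{\varphi(m)=0\}})=0$. Also $F\le F''$, and $F''\ind_{\{\Xi''=0\}}=0$ holds $\lambda$-almost everywhere. Thus $Z=\varphi(m)\Xi''$ satisfies $\sigma(F\ind_{\{Z=0\}})=0$.

Choose $\eps>0$ with $\lambda(0<Z<\eps)<\sigma(F)/2$. Then \eqref{eq: marginals} gives $\sigma(FZ)\ge\eps\sigma(F)/2>0$.
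\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: density}]
Choose the extreme mean $\M$ so that $\M(\ind_A)>0$, and put $F=\ind_A^{\otimes(k+1)}$. By the Furstenberg--Katznelson multiple recurrence theorem \cite{fk}, the function $m\mapsto\mu(\bigcap_{v=0}^k(A-vm))$ is bounded away from zero on a syndetic set. Hence $\int F\,d\lambda>0$. By Lemma \ref{lem: kappa}(3), $\sigma(S^tF)>0$ for all but finitely many $t$. Apply Theorem \ref{thm: progressive} with $U_v=A-t$.
\end{proof}

\section{Proof of Theorem \ref{thm: coloring}: sufficiency}\label{sec: sufficiency}

Assume (ii). Given a coloring $\Q=C_1\cup\dots\cup C_s$, Theorem \ref{thm: progressive} reduces our task to showing that
\begin{equation}\label{eq: monochromatic}
\sum_{i=1}^s\sigma\big(\ind_{C_i}^{\otimes(k+1)}\big)>0.
\end{equation}
As in \cite[Section 7]{ackelsberg}, we obtain a uniform lower bound by sampling a finite Ramsey configuration at random.

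\subsection{A finite Ramsey configuration}

\begin{lemma}\label{lem: hypergraph}
There are a finite-dimensional $\Q$-vector space $V$ and a finite hypergraph $\mathcal H$ with vertices in $V^2$ such that every $s$-coloring has a monochromatic edge, and every edge has the form
\begin{equation}\label{eq: edge}
\big((z+v\gamma_0,\ \gamma(v))\big)_{v=0}^k,
\end{equation}
where $z\in V$ and $\gamma(x)=\gamma_0+\gamma_1x+\dots+\gamma_dx^d$ has linearly independent coefficients in $V$.
\end{lemma}

\begin{proof}
We use Deuber's argument \cite{deuber} for pairs of vectors. Fix a finite set $J\subseteq\Q$ containing $0$ and $1$. We claim that for each $n$ there are a space $V=\Q^N$ and a finite set of tuples $(z,u_1,\dots,u_n)$, with $u_1,\dots,u_n$ linearly independent, having the following property. For any $s$-coloring $\chi$ of $V^2$, one of the tuples makes each of the sets
\[
W_l=\Big\{\Big(z+\sum_{i>l}a_iu_i,\ u_l+\sum_{i>l}a_i'u_i\Big):a_i,a_i'\in J\Big\}\qquad(1\le l\le n)
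\]
monochromatic.

This is trivial for $n=1$. Given the tuples for $n$, choose a finite $J'\subseteq\Q$ such that all vectors $z+\sum a_iu_i$ and $\sum a_iu_i$ with $a_i\in J$ lie in $(J')^N$. Apply the multidimensional Hales--Jewett theorem over the alphabet $(J')^2$, and append one coordinate. This gives a space $V'$ in which, for any $s$-coloring $\chi$ of $(V')^2$, there are $z_0,u_0\in V'$ and a linear injection $\phi:V\to V'$, all from a finite list, such that $\chi(z_0+\phi y,u_0+\phi y')$ is constant for $y,y'\in(J')^N$. Setting the appended coordinate of $u_0$ equal to $1$ ensures that $u_0\notin\phi(V)$. Apply the induction hypothesis to $(y,y')\mapsto\chi(z_0+\phi y,\phi y')$. The tuple $(z_0+\phi z,u_0,\phi u_1,\dots,\phi u_n)$ proves the claim for $n+1$.

Let $\epsilon$ be the polynomial from (ii). Replacing it by $1-\epsilon$ if necessary, assume $\epsilon(0)=0$. Since $\epsilon$ has at most $d$ zeros, there is a polynomial $\epsilon'$ of degree at most $d$ that vanishes at $0$ and equals $1$ at the other zeros of $\epsilon$ in $\{0,\dots,k\}$.

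Take $n=2s+1+d$, and let $J$ contain $\epsilon'(v)$ and $v^j$ for $0\le v\le k$ and $1\le j\le d$. There are $l_1<l_2<l_3\le2s+1$ such that $W_{l_1},W_{l_2},W_{l_3}$ have the same color. Put
\[
\gamma(x)=\epsilon(x)u_{l_1}+\epsilon'(x)u_{l_2}+u_{l_3}+\sum_{j=1}^dx^ju_{2s+1+j}.
\]
The coefficients are linearly independent, and $\gamma_0=u_{l_3}$. The vertex in \eqref{eq: edge} lies in $W_{l_1}$ if $\epsilon(v)=1$, in $W_{l_3}$ if $v=0$, and in $W_{l_2}$ otherwise. Let $\mathcal H$ consist of all edges that can arise in this way.
\end{proof}

We will show that the sum in \eqref{eq: monochromatic} is at least $1/|\mathcal H|$, where $|\mathcal H|$ is the number of edges. By Lemma \ref{lem: kappa}(2) and \eqref{eq: marginals}, we may replace $\ind_{C_i}$ by $F_i\circ g$, where $F_i\ge0$, $\sum_iF_i=1$, $g(0)=1$, and $g$ is well-distributed in $[G]$.

\subsection{An algebraic description of $\sigma$}

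Consider $h(b,m)=g(b+mx)\in\mathsf P(\A)$. By Theorem \ref{thm: equidistribution}(2), its image in $[\mathsf P]$ is well-distributed in $[H]$ for a subgroup $H\le\mathsf P$. For $a,c\in\Q$ with $a\ne0$, the substitution $x\mapsto ax+c$ sends $h(b,m)$ to $h(b+cm,am)$. It therefore preserves $[H]$, and hence $H$. Invariance under dilations and translations gives
\[
\fh=\bigoplus_j\fl_jx^j,\qquad\fg\supseteq\fl_0\supseteq\fl_1\supseteq\cdots.
\]
We write $p=\sum_jp_jx^j$ for elements of $\fh$.

Apply Lemma \ref{lem: fibers} with $R_1=m-P(b)$. Let $\eta\in E$ be nonzero, and write $\eta(p)=\sum_j\eta_j(p_j)$. Then $\eta\circ h=\theta(m-P(b)+P(0))$ for some $\theta\ne0$. The character $p\mapsto\eta(p(ax+c))$, composed with $h$, equals
\[
\theta\big(am-P(b+cm)+P(0)\big).
\]
A character of $H$ is determined by its composition with $h$, so we may compare coefficients of $a$ and $c$. We find that $\eta_j=0$ for $j\ge2$, that $\eta_1$ is nonzero and vanishes on $\fl_2$, and that $\eta_0$ is nonzero on $\fl_d$ and vanishes on $\fl_{d+1}$.

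Taking a basis of $E$, we obtain linear maps $\pi:\fl_1\to\Q^l$ and $\tau:\fl_0\to\Q^l$ such that
\[
\pi(\fl_1)=\tau(\fl_d)=\Q^l,\qquad\pi(\fl_2)=\tau(\fl_{d+1})=0,\qquad\fh_0=\{p\in\fh:\pi(p_1)=\tau(p_0)\}.
\]
Since $\tau$ is onto, every fiber of $[H]\to[H/H_0]$ contains a constant polynomial. Let $H_1\le G^{k+1}$ be the image of $H_0$ under evaluation at $0,\dots,k$. Then, for some $y\in G(\A)$,
\begin{equation}\label{eq: formula}
\sigma\big((F_i\circ g)^{\otimes(k+1)}\big)=\int_{[H_1]}\prod_{v=0}^kF_i(yz_v)\,dz.
\end{equation}

\subsection{Sampling the configuration}

Let $\mathfrak u$ be the Lie algebra of maps from the vertices of $\mathcal H$ to $\fg$ whose restriction to every edge lies in $\fh_1$, and let $U$ be the corresponding group.

\medskip
\noindent\textbf{Claim.} Restriction to any edge maps $\mathfrak u$ onto $\fh_1$.

\begin{proof}[Proof of Claim]
Choose a linear section $\varsigma:\Q^l\to\fl_d$ of $\tau$. For a polynomial $q:V\to\fg$ whose homogeneous part $q_j$ of degree $j$ takes values in $\fl_j$, define
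\[
\xi_q(z,w)=q(z)+\varsigma\big(\pi q_1(w)-\tau q(z)\big).
\]
Along an edge \eqref{eq: edge}, the polynomial $p(x)=\xi_q(z+x\gamma_0,\gamma(x))$ lies in $\fh$, because the argument of $\varsigma$ has degree at most $d$ in $x$. Since $\fl_d\subseteq\fl_2$, both $\pi(p_1)$ and $\tau(p_0)$ equal $\pi q_1(\gamma_0)$. Thus $\xi_q\in\mathfrak u$.

Now fix an edge and $p\in\fh_0$. Choose functionals $\ell_0,\dots,\ell_d$ on $V$ dual to $\gamma_0,\dots,\gamma_d$, and elements $w_j\in\fl_1$ with $\pi(w_j)=\tau(p_j)$. Put
\[
q(z')=p(\ell_0(z'-z))+\sum_{j=1}^d\ell_j(z'-z)w_j.
\]
Then $q(z+x\gamma_0)=p(x)$ and
\[
\pi q_1(\gamma(x))=\pi(p_1)+\sum_{j=1}^d\tau(p_j)x^j=\tau p(x).
\]
Hence $\xi_q$ restricts to $(p(v))_{v=0}^k$ on the edge.
\end{proof}

Choose $\xi\in[U]$ according to Haar measure. Given $\xi$, color the vertices independently, giving a vertex $w$ the color $i$ with probability $F_i(y\xi(w))$. By the claim and \eqref{eq: formula}, each edge is monochromatic with probability $\sum_i\sigma((F_i\circ g)^{\otimes(k+1)})$. Some edge is always monochromatic, so this probability is at least $1/|\mathcal H|$. This proves \eqref{eq: monochromatic}.\qed

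\section{Proof of Theorem \ref{thm: coloring}: necessity}\label{sec: necessity}

Fix an irrational $\alpha\in\R$, and let $\phi(z)\in(-\frac12,\frac12]$ be the representative of $\alpha P(z)$ modulo $1$. We use two colorings. The first prevents $\phi(b_j)$ from tending to zero, and the second treats the remaining case.

\subsection{Excluding the limit zero}

\begin{lemma}\label{lem: sparse}
Let $F\subseteq\Q$ be finite.
\begin{enumerate}[(1)]
\item There is $\rho>0$ such that each translate of $F$ has at most $d$ points $z$ with $|\phi(z)|<\rho$.
\item All but finitely many translates of $F$ contain at most $2d$ elements of $P(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For distinct $t_0,\dots,t_d$, clearing denominators in the $d$th divided difference gives integers $n_i$ such that $\sum n_iP(z+t_i)$ is a nonzero rational constant. Hence $\sum n_i\phi(z+t_i)$ is a fixed nonzero element of $\R/\Z$.

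(2) Let $t_0,\dots,t_{2d}$ be distinct, and consider the curve $P(y_i)=x+t_i$, $0\le i\le2d$. Take the smooth projective model of a geometric component, and let $N$ be its degree over the $x$-line. Each function $y_i$ has degree $N/d$. If $y^*$ is a critical point of $P$, the points with $y_i=y^*$ contribute at least $N/d$ to the ramification over $x=P(y^*)-t_i$. These $2d+1$ values of $x$ are distinct. By the Riemann--Hurwitz formula, the genus $\mathsf g$ satisfies $2\mathsf g-2\ge-2N+(2d+1)N/d>0$. A curve of genus at least $2$ has finitely many points over any number field \cite{faltings}, and (2) follows.
\end{proof}

\begin{proposition}\label{prop: singular}
Let $D=P(\Q)\setminus\{0\}$. There are a finite coloring of $\Q$ and a function $\rho:D\to(0,1)$ such that $z$ and $z+s$ have different colors whenever $s\in D$ and $|\phi(z)|<\rho(s)$.
\end{proposition}

\begin{proof}
We construct a partition of $D$ into finite sets $D_1,D_2,\dots$, numbers $\rho_l>0$, and finite sets $F_l$. Let $\Gamma_l$ be the graph on $\Q$ obtained from $\Gamma_{l-2}$ by adding the edges $\{z,z+s\}$ with $s\in D_l$ and $|\phi(z)|<\rho_l$. The graphs $\Gamma_{-1}$ and $\Gamma_0$ have no edges, and $F_{-1}=F_0=\{0\}$. We will ensure that $C-C\subseteq F_l$ for each component $C$ of $\Gamma_l$, and that $\Gamma_l$ has a proper coloring by $\Z/M\Z$, where $M=2d^3+1$.

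Call $s\in D$ \emph{bad for $F$} if it lies in $F$ or in a translate of $F$ containing more than $2d$ elements of $P(\Q)$. There are finitely many such $s$. Choose $D_l$ so that $D_1\cup\dots\cup D_l$ contains the first $l$ elements of $D$ in a fixed enumeration and all elements bad for $F_{l-1}$. By the previous step, no element of $D_l$ is bad for $F_{l-2}$.

Call the components of $\Gamma_{l-2}$ \emph{clusters}, and the points with $|\phi(z)|<\rho_l$ \emph{centers}. Let $D'=D_l\cup(-D_l)\cup\{0\}$ and $F'=D'+F_{l-2}+D'$. The centers in one component of $\Gamma_l$ are connected to each other by steps in $F'$. If there were more than $d$ of them, then $d+1$ would lie in a translate of the $d$-fold sumset of $F'$. We choose $\rho_l$ by Lemma \ref{lem: sparse}(1) to exclude this. Each component of $\Gamma_l$ now has at most $d$ centers, so a finite set $F_l$ exists as required.

No new edge joins two points of one cluster, and a given center $z$ sends at most $2d$ edges $\{z,z+s\}$ into a given cluster. Within a component of $\Gamma_l$, list the clusters, beginning with those that contain centers. Each cluster is joined to earlier ones by at most $2d^3$ edges. Adding a suitable constant to the coloring of each cluster in turn gives a proper coloring of $\Gamma_l$.

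By compactness, $\bigcup_l\Gamma_{2l}$ and $\bigcup_l\Gamma_{2l+1}$ are both $M$-colorable. Take the product of the two colorings, and put $\rho(s)=\rho_l$ for $s\in D_l$.
\end{proof}

\subsection{Coloring by digits}

The next coloring combines Rado's leading digit with a digit of $\alpha z$ read at the scale of $\phi(z)$. The latter is a real analogue of the $2$-adic coloring in \cite[Section 12.1]{ackelsberg}, which derives from \cite{witness}.

Let $\delta=2^{-d-3}$, and choose $M$ with $(1+\delta)^{1-M}\le\delta$. The roots of $P$ get a color of their own. For any other $z$, define $j(z)$ and $N(z)$ by
\[
(1+\delta)^{-j(z)-1}<|\phi(z)|\le(1+\delta)^{-j(z)},\qquad N(z)=\big\lfloor\tfrac12(1+\delta)^{j(z)}\big\rfloor.
\]
Partition $(-\frac12,\frac12]$ into intervals of length $\delta$. Color $z$ by the following data:
\begin{itemize}
\item its color in Proposition \ref{prop: singular};
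\item the sign of $\phi(z)$ and the residue of $j(z)$ modulo $M$;
\item the intervals containing $\phi(z)$, $\alpha z$, and $N(z)\alpha z$ modulo $1$.
\end{itemize}
For two points of one color, the ratio of the smaller value of $|\phi|$ to the larger lies in $[0,\delta]\cup[1-\delta,1]$. If this ratio exceeds $\delta$, the two points have the same value of $j(\cdot)$.

Suppose that (ii) fails and $\FS_k^P(B)$ is monochromatic. Then $k\ge d+1$. Comparing $\alpha b_j$ with $\alpha(b_j+P(b_i))$ shows that $|\phi(b_i)|\le\delta$. Hence $|\phi|\le2\delta$ on all of $\FS^P_k(B)$. Taking limits along a nonprincipal ultrafilter on $\N$, define
\[
\gamma_v=\lim_{i_1}\cdots\lim_{i_v}\lim_j\phi\big(b_j+P(b_{i_1})+\dots+P(b_{i_v})\big)\qquad(0\le v\le k).
\]
Proposition \ref{prop: singular} gives $|\phi(b_j)|\ge\rho(P(b_1))$ for $j>1$, so $\gamma_0\ne0$.

For any $z$ and any set $I_0$ of $d+1$ indices, we have
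\[
\sum_{I\subseteq I_0}(-1)^{|I|}P\Big(z+\sum_{i\in I}P(b_i)\Big)=0.
\]
When all the arguments lie in $\FS_k^P(B)$, the corresponding alternating sum of values of $\phi$ is an integer of absolute value at most $2^{d+2}\delta<1$, so it is zero. Passing to the limit, the differences of order $d+1$ of $\gamma_0,\dots,\gamma_k$ vanish.

Let $\gamma^*$ be a term of largest absolute value. Each ratio $\gamma_v/\gamma^*$ is within $\delta$ of some $\epsilon_v\in\{0,1\}$. The differences of order $d+1$ of $(\epsilon_v)$ are integers of absolute value less than $1$, so they also vanish. Thus $\epsilon_v$ is a polynomial in $v$ of degree at most $d$, and it takes the value $1$. Since (ii) fails, $\epsilon_v=1$ for all $v$.

In particular, $\gamma_1/\gamma_0$ is close to $1$. We can therefore choose $i<j$ such that the values of $\phi$ at $b_i$, $b_j$, and $b_j+P(b_i)$ are within a factor of $2$ of each other. These three points have the same value $N$ of $N(\cdot)$, and $\frac14\le N|\phi(b_i)|\le\frac12$. But
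\[
N\alpha(b_j+P(b_i))-N\alpha b_j\equiv N\phi(b_i)\pmod1,
\]
so $b_j$ and $b_j+P(b_i)$ have different colors. This contradiction proves Theorem \ref{thm: coloring}.\qed

\section{Nilsequences over $\Q$}\label{sec: nil}

We now deduce Theorems \ref{thm: equidistribution} and \ref{thm: inverse} from finitary theorems over $\Z$. Related structure and unique ergodicity results for infinitely generated groups are discussed in \cite{ajs}.

\subsection{Passing to real nilmanifolds}

Let $\A_f$ denote the finite adeles. If $U\le G(\A_f)$ is compact and open and $\Gamma=G(\Q)\cap U$, then $U\backslash[G]=G(\R)/\Gamma$. The Lipschitz functions on these quotients are dense in $C([G])$. Conversely, by Mal'cev's theory, every nilmanifold of a connected, simply connected group is covered by such a quotient.

Let $g=(g_\infty,g_f)$ be adapted. On any finite set, we have $g_f\gamma^{-1}\in U$ for some adapted $\gamma$ with rational coefficients, because $\Q$ is dense in $\A_f$. On that set, $g$ agrees in $G(\R)/\Gamma$ with the real adapted polynomial $g_\infty\gamma^{-1}$.

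We use the F{\o}lner sequence $I_N=\{j/N!:1\le j\le N\cdot N!\}$, and we identify $I_N$ with an interval of integers.

\subsection{Proof of Theorem \ref{thm: equidistribution}}

We need the following consequence of \cite[Theorem 8.6 and the erratum]{gt}. Fix a filtered nilmanifold, a Lipschitz function $F$ of integral zero, $l\in\N$, and $\delta>0$. There are a constant $C$ and a finite set of nontrivial horizontal characters with this property: if $g'$ is adapted and the average of $F\circ g'$ over $\{1,\dots,L\}^l$ exceeds $\delta$ in absolute value, then for one of these characters $\eta$, the values of $\eta\circ g'$ at adjacent points of the box differ by at most $C/L$ modulo $1$.

Suppose that $g$ is not well-distributed. Then there are a Lipschitz function $F$ of integral zero on some $G(\R)/\Gamma$ and $\delta>0$ such that, for every $N$, the average of $F\circ g$ over some translate of $I_N^l$ exceeds $\delta$ in absolute value. Apply the quoted theorem to $g_\infty\gamma^{-1}$ on this translate, and pass to a subsequence on which $\eta$ is fixed.

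Since $\eta(\Gamma)\subseteq\Z$, the character $\eta$ is defined over $\Q$ and $\eta(U)\subseteq\hat\Z$. So the function $\varphi=e(\eta\circ g)$ agrees on the box with $\exp(2\pi i\,\eta(g_\infty\gamma^{-1}))$. For each fixed $q\in\Q^l$, it follows that the averages of $\varphi(n+q)\overline{\varphi(n)}$ over these boxes tend to $1$. By \eqref{eq: Weyl}, $\varphi$ is constant, and by \eqref{eq: Weyl} again, $\eta\circ g$ is constant in $\A/\Q$. The converse is immediate, so (1) holds.

For (2), assume $g(0)=1$ and induct on $\dim G$. If $g$ is not well-distributed, then $\eta\circ g$ has rational coefficients for some $\eta\ne0$. Choose an adapted $\gamma$ with rational coefficients such that $\gamma(0)=1$ and $\eta\circ\gamma=\eta\circ g$. Then $g\gamma^{-1}$ agrees with $g$ in $[G]$ and takes values in $\ker\eta$.\qed

\subsection{Proof of Theorem \ref{thm: inverse}}

The inverse theorem of Green, Tao, and Ziegler \cite{gtz} states that a $1$-bounded function on an interval with Gowers $U^{r+1}$ norm at least $\delta$ has correlation at least $c(r,\delta)>0$ with a $1$-bounded $r$-step nilsequence. The nilmanifold comes from a finite list and the Lipschitz constant is bounded, both in terms of $r$ and $\delta$. Conversely, correlation with a polynomial nilsequence of degree $r$ gives a lower bound on the $U^{r+1}$ norm, depending only on the correlation, the filtered nilmanifold, and the Lipschitz norm \cite[Appendix G]{gtz4}.

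The tuples $(q,h_1,\dots,h_{r+1})$ describing cubes contained in $I_N$ form a F{\o}lner sequence in $\Q^{r+2}$. Hence, for bounded $f:\Q\to\mathbb C$,
\begin{equation}\label{eq: windows}
\lim_{N\to\infty}\M_b\|f(b+\cdot)\|_{U^{r+1}(I_N)}^{2^{r+1}}=\|f\|_{U^{r+1}}^{2^{r+1}}.
\end{equation}

For (2), we may assume that $F$ is Lipschitz on some $G(\R)/\Gamma$ and that $f$ is a function on $\Q$. If $|\M(f\cdot(F\circ g))|>\eps$, then the average over $b+I_N$ exceeds $\eps/2$ in absolute value for a set of $b$ whose mean is bounded below. The converse theorem and \eqref{eq: windows} then bound $\|f\|_{U^{r+1}}$ from below.

For (1), it suffices by approximation to prove the following. If $f:\Q\to\mathbb C$ is $1$-bounded and $\|f\|_{U^{r+1}}\ge\delta$, then $|\M(f\psi)|\ge c'(r,\delta)>0$ for some $1$-bounded nilsequence $\psi$ of degree at most $r$. We construct a joining, in the spirit of \cite{tao}, and then use distality, as in \cite{hk09}.

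Combine \eqref{eq: windows} with the inverse theorem, the Arzel\`a--Ascoli theorem, and the pigeonhole principle. We obtain a space $\Omega$ attached to a filtration of degree $r$, a $1$-bounded $F\in C(\Omega)$, and, for infinitely many $N$, points $\omega_b\in\Omega$ such that
\[
\M_b\,\frac1{|I_N|}\sum_{q\in I_N}f(b+q)F(T^q\omega_b)\ge c'.
\]
Here we have added a one-dimensional factor to the group, so that the phase of $F$ can be rotated to make every inner average nonnegative.

Take a limit point of the distributions of $(b+q,T^q\omega_b)$. It is an invariant measure $\xi$ on $\beta\Q\times\Omega$ with first marginal $\mu$ and $\operatorname{Re}\int f\otimes F\,d\xi\ge c'$. Since $\mu$ is ergodic, passing to an extreme point lets us assume that $\xi$ is ergodic.

By Theorem \ref{thm: equidistribution}(2), every orbit closure in $\Omega^2$ has a unique invariant measure, which has full support. So every orbit closure is minimal, and $\Omega$ is distal. By Ellis's theorem, the elements of the enveloping semigroup of $\Omega$ are bijections.

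Choose $(x,\omega')\in\operatorname{supp}\xi$, and then $\omega\in\Omega$ with $\lim_{q\to x}T^q\omega=\omega'$. Let $\pi:\beta\Q\to\Omega$ be the continuous extension of $q\mapsto T^q\omega$. The measure $(\pi\times\mathrm{id})_*\xi$ is ergodic, so its support is an orbit closure and hence minimal. This support contains $(\omega',\omega')$, so it lies in the diagonal. Therefore
\[
\int f\otimes F\,d\xi=\M_q\,f(q)F(T^q\omega),
\]
and we take $\psi(q)=F(T^q\omega)$.\qed

\section{Open questions}

The indices in $\FS^P_k(B)$ are distinct. Allowing repetition would give a statement that also contains Szemer\'edi's theorem in $\Q$.

\begin{question}
Do Theorems \ref{thm: density} and \ref{thm: coloring} remain true for the sums $b_j+P(b_{i_1})+\dots+P(b_{i_v})$ with $v\le k$ and $i_1\le\dots\le i_v<j$?
\end{question}

Condition (ii) remains necessary for the coloring statement, since this configuration contains $\FS^P_k(B)$.

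Theorem \ref{thm: coloring} treats one pattern for each $P$ and $k$. One would like an analogue of Rado's theorem for general families.

\begin{question}
For which finite families $\mathcal F\subseteq\Q[x_1,\dots,x_k]$ does every finite coloring of $\Q$ admit an infinite sequence of distinct rationals for which
\[
\{b_j,\ b_j+Q(b_{i_1},\dots,b_{i_k}):Q\in\mathcal F,\ i_1<\dots<i_k<j\}
\]
is monochromatic?
\end{question}

\end{document}
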